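\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,hmargin=1.3in,vmargin=1in]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\HHH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Xc}{X_{\rm cyl}}
\newcommand{\Xt}{X_{\rm tor}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title[Optimal gap constants]{Optimal gap constants for complete CMC hypersurfaces in $\SSS^n\times\RR$ and $\HHH^n\times\RR$}
\author{Claude}
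\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Alencar, Batista and Rosenberg introduced a tensor $B$ that vanishes exactly on the rotational constant-mean-curvature spheres of $\SSS^n\times\RR$ and $\HHH^n\times\RR$, and proved gap theorems for closed hypersurfaces. We study the optimal gap for complete hypersurfaces of dimension $n\geq3$. It is attained only by the round vertical cylinder for every admissible mean curvature $h$ in $\HHH^n\times\RR$, and for $h\geq20/\sqrt n$ in $\SSS^n\times\RR$. For small $h$ in $\SSS^n\times\RR$ it is attained instead by a rotational torus. In terms of the equatorial radius of the reference sphere, the interval on which the optimal constant remains undetermined shrinks to a point as $n\to\infty$. We also obtain an explicit positive gap for every $h>0$.
\end{abstract}
\maketitle

\section{Introduction}
A closed constant-mean-curvature (CMC) hypersurface of a round sphere whose traceless second fundamental form is small must be umbilical. Alencar and do Carmo \cite{AdC} found the best constant in this statement and the hypersurfaces attaining it. In $\QQ^n_c\times\RR$, where $\QQ^n_1=\SSS^n$ and $\QQ^n_{-1}=\HHH^n$, the rotational CMC spheres are not umbilical, and a different tensor is needed. For $n=2$ it comes from the Abresch--Rosenberg differential \cite{AR}, and Batista \cite{Ba} proved a gap theorem for it. Simons-type formulas in higher dimensions were obtained by Fetcu and Rosenberg \cite{FR}. A tensor adapted to the rotational spheres in every dimension was recently found by Alencar, Batista and Rosenberg \cite{ABR}. They prove three gap theorems for it, without claiming that the constants are optimal. Here we look for the optimal constant and the extremal hypersurfaces.

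\subsection*{The tensor and the gap problem}
Hypersurfaces are connected, two-sided and immersed, of dimension $n\geq3$, with shape operator $A$ and constant $h=\tr A/n$. We put
\[
m=n-1,\qquad H=nh,\qquad \lambda=2\sqrt{n/m}.
\]
We always assume that $h$ is \emph{admissible}, meaning that the rotational sphere exists: $H>0$ if $c=1$, and $H>m$ if $c=-1$. Let $T$ be the gradient of the height function and $s=|T|^2$. Denote by $a(s)$ and $b(s)$ the principal curvatures of the rotational sphere along its meridians and parallels, at the points where $|T|^2=s$. On any hypersurface with the same $h$, let $A_0$ be $a(s)$ on $T$ and $b(s)$ on $T^\perp$. The tensor of \cite{ABR} is
\[
B=2h(A-A_0).
\]
The optimal gap is
\[
X_*(n,c,h)=\inf\big\{\sup\nolimits_\Sigma|B|:\ \Sigma\text{ is complete and is not the rotational sphere}\big\}.
\]

Two rotational examples bound $X_*$ from above. On the \emph{round vertical cylinder}, the product of a geodesic sphere with $\RR$, the norm $|B|$ is the constant
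\[
\Xc=\lambda h\,a(1).
\]
For $c=1$, define $r_0\in(0,\pi)$ and $r_1\in(\pi/2,\pi)$ by
\begin{equation}\label{radii}
\sin^mr_0=H\int_0^{r_0}\sin^mr\,dr,\qquad \sin^mr_1=H\int_{\pi/2}^{r_1}\sin^mr\,dr .
\end{equation}
The number $r_0$ is the radius of the equator of the rotational sphere. It decreases from $\pi$ to $0$ as $h$ increases. Over the band $\pi-r_1\leq r\leq r_1$ lies an embedded rotational CMC hypersurface diffeomorphic to $\SSS^1\times\SSS^{n-1}$ (see \cite{PR}), which we call the \emph{rotational torus}. We show in Lemma \ref{torus} that the maximum of $|B|$ on it is
\[
\Xt=\lambda hm(\cot r_0-\cot r_1).
\]

\subsection*{Optimal constants}
\begin{maintheorem}\label{main-cyl}
Let $c=-1$ and let $h$ be admissible, or let $c=1$ and $h\geq20/\sqrt n$. A complete CMC hypersurface of $\QQ_c^n\times\RR$ with $|B|\leq\Xc$ is congruent to the rotational sphere or to the round vertical cylinder.
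\end{maintheorem}

\begin{maintheorem}\label{main-tor}
For every $\delta\in(0,\pi/3]$ there is $n_0(\delta)$ with the following property, and one can take $n_0(\pi/3)=3$. If $n\geq n_0(\delta)$ and $r_0\geq\pi/2+\delta$, then a complete CMC hypersurface of $\SSS^n\times\RR$ with $|B|\leq\Xt$ is congruent to the rotational sphere or to a covering of the rotational torus.
\end{maintheorem}

Since $h\geq b(1)=\cot r_0$ when $c=1$, the two theorems give the following.

\begin{corollary}\label{formula}
We have $X_*(n,-1,h)=\Xc$ for every admissible $h$. The formula
\begin{equation}\label{min}
X_*(n,1,h)=\min\{\Xc,\Xt\}
\end{equation}
holds in every dimension if $h\geq20/\sqrt n$ or $r_0\geq5\pi/6$. Given $\delta>0$, it holds whenever $|r_0-\pi/2|\geq\delta$ in all sufficiently large dimensions.
\end{corollary}

\subsection*{A gap for every mean curvature}
\begin{maintheorem}\label{main-all}
Let $h>0$. A complete CMC hypersurface of $\SSS^n\times\RR$ with
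\[
|B|\leq\frac{\lambda h}{2\sin r_0}
\]
is congruent to the rotational sphere. If $\cos r_0\geq1/m$, the weaker condition $\sup_\Sigma|B|<\lambda h/\sin r_0$ suffices.
\end{maintheorem}

\subsection*{Scope and comparison with earlier work}
The gap theorem of \cite{ABR} with threshold $R_*$ concerns closed hypersurfaces. It requires $h>1$ for $c=-1$ and $r_0<\pi/2$ for $c=1$, and $R_*$ tends to zero at the ends of these ranges. Theorems \ref{main-cyl} and \ref{main-all} remove both restrictions and replace closedness by completeness. Theorem \ref{main-tor} lies entirely in the range $r_0>\pi/2$, where the reference sphere is not convex. Its constant is optimal among closed hypersurfaces as well.

For $c=1$, the asymptotic formulas of \cite{ABR} show that $\Xc$ exceeds their largest threshold $x_{\rm opt}$ by $8/((n+2)\sqrt{nm})+o(1)$ as $h\to\infty$. For $c=-1$, $\Xc$ is their convexity level $X_{\rm conv}>R_*$. In that case the conclusion under $\sup|B|<\Xc$ is essentially contained in the results of de Lima \cite{dL} and de Lima, Manfio and dos Santos \cite{LMS} on convex hypersurfaces, and what we add is the endpoint and the optimality. Optimality in Theorem \ref{main-cyl} refers to complete hypersurfaces; see Remark \ref{closed}.

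We do not know whether \eqref{min} holds for all $h$. In the remaining interval the constants of Theorem \ref{main-all} are not claimed to be optimal, and for closed hypersurfaces with $r_0<\pi/2$ the thresholds of \cite{ABR} can be larger.

The proofs do not use the integral identity of \cite{ABR}. For $c=1$ the bound $|B|\leq\Xc$ allows negative principal curvatures, and we exclude them by a tensor maximum principle. Theorems \ref{main-tor} and \ref{main-all} come from the projection to $\SSS^n$ of the set where the tangent space is vertical.

\textbf{Plan of the paper.} Section \ref{geometry} collects the basic identities and Section \ref{models} treats the rotational examples. Section \ref{reflection} contains a symmetry lemma used in all three proofs. Theorems \ref{main-cyl}, \ref{main-all} and \ref{main-tor} are proved in Sections \ref{cyl-section}, \ref{contour-section} and \ref{tor-section}, respectively.

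\section{Conventions and basic identities}\label{geometry}
Let $z$ be the height, $N$ the unit normal, $A=-\bar\nabla N$ and $\partial_z=T+\nu N$, so that $s+\nu^2=1$. The structure equations are
\begin{equation}\label{structure}
\begin{gathered}
\nabla_XT=\nu AX,\qquad \nabla\nu=-AT,\\
(\nabla_XA)Y-(\nabla_YA)X=c\nu(\ip YTX-\ip XTY).
\end{gathered}
\end{equation}
They give $\diver A=cm\nu T$ and $L\nu=0$, where
\[
L=\Delta+Q,\qquad Q=|A|^2+cms .
\]

Put $\Phi=A-A_0$ and $\|\Phi\|=\sqrt{m/n}\,|\Phi|$, so that $|B|=\lambda h\|\Phi\|$. As $\Phi$ is trace-free, its eigenvalues have absolute value at most $\|\Phi\|$. Where $T\neq0$, write $e_1=T/|T|$ and $\Phi e_1=pe_1+v$ with $v\perp T$. Let $\Phi^0$ be the trace-free part of the block of $\Phi$ on $T^\perp$. Then
\begin{equation}\label{blocks}
\|\Phi\|^2=p^2+\frac mn\big(2|v|^2+|\Phi^0|^2\big).
\end{equation}

Suppose that $\Sigma$ is complete and $\Phi$ is bounded. Then $A$ and, by elliptic estimates, all its derivatives are bounded. Given points $x_j\in\Sigma$, move their images to a fixed point by isometries preserving $\partial_z$. A subsequence of the pointed immersions converges smoothly to a complete CMC immersion, which we call a \emph{limit of $\Sigma$ along $x_j$}. Non-strict pointwise inequalities in $A$, $T$ and $\nu$ pass to the limit.

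We use two classical results. By do Carmo and Warner \cite{dCW}, a closed connected hypersurface of $\QQ^n_c$, $n\geq3$, with positive semidefinite second fundamental form is embedded and bounds a convex body. For $c=1$ this body is a hemisphere or lies in an open hemisphere. By Hsiang and Hsiang \cite{HH}, a closed embedded CMC hypersurface of $\HHH^n\times\RR$ is a rotational sphere.

\section{The rotational models}\label{models}
Write $A_0=b\Id+\kappa\,T\otimes T$, so that
\begin{equation}\label{ab}
a=h+\frac mn\,s\kappa,\qquad b=h-\frac1n\,s\kappa .
\end{equation}
The function $2h\kappa$ is the model coefficient of \cite{ABR}. We take the following facts from \cite[Sections 3 and 7]{ABR}. The function $\kappa$ is smooth on $[0,1]$, and
\begin{equation}\label{ode}
\begin{gathered}
\kappa_0:=\kappa(0)=\frac{nc}{(n+2)h},\qquad \kappa'<0,\\
2as\kappa'=nc-(n+2)h\kappa-\frac{n-2}n\,s\kappa^2 .
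\end{gathered}
\end{equation}
If $c=1$, then $\kappa>0$. If also $r_0<\pi/2$, then $s\kappa$ is increasing. We abbreviate
\[
\bar a=a(1),\qquad \bar b=b(1),\qquad k=\kappa(1)=\bar a-\bar b .
\]

For $c=1$, let $w(r)=\sin^{-m}r\int_0^r\sin^m$. Then $w'=1-mw\cot r$, and $w'>1/n$ by \cite[Section 3]{ABR}. At distance $r$ from the axis, the rotational sphere has $|T|=Hw$, $a=Hw'$ and $b=Hw\cot r$. In particular,
\[
Hw(r_0)=1,\qquad \bar a=w'(r_0)/w(r_0),\qquad \bar b=\cot r_0 .
\]
Put $I=w(\pi/2)$. Wallis' relation gives $I\geq\pi/(2m)$ and $I^2\geq\pi/(2n)$. Hence $r_0<\pi/2$ whenever $nh^2>2/\pi$.

\begin{lemma}\label{kappa}
If $c=1$ and $r_0<\pi/2$, then
\[
k\geq\kappa_0\Big(1-\frac{k^2}n\Big),\qquad m-Hk\geq\frac{(n-2)(1+k^2)}{n+4+2h^{-2}} .
\]
\end{lemma}
\begin{proof}
The function $G=n-(n+2)h\kappa$ increases from $G(0)=0$. By \eqref{ode},
\[
\frac{2a}{(n+2)h}\,sG'+G=\frac{n-2}n\,s\kappa^2 .
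\]
Thus $G(1)\leq k^2$, which is the first inequality. With $\ell=2\bar a/((n+2)h)$ we also have $\ell sG'+G\geq(n-2)k^2s/n$. Multiplying by $s^{1/\ell-1}$ and integrating gives $G(1)\geq(n-2)k^2/(n(1+\ell))$. Therefore
\[
m-Hk=\frac{n-2+nG(1)}{n+2}\geq\frac{n-2}{n+2}+\frac{(n-2)k^2}{n+2+2\bar a/h}.
\]
It remains to use $\bar a\leq h+1/h$.
\end{proof}

\begin{lemma}\label{wbound}
On $(0,\pi)$ we have $1\leq(w'/w)\sin r\leq m$. In particular, $\bar a\geq\csc r_0$ for $c=1$.
\end{lemma}
\begin{proof}
Since $(\sin^mr\tan\frac r2)'=\sin^mr\,\frac{1+m\cos r}{1+\cos r}\leq m\sin^mr$, we have $mw\geq\tan\frac r2$. Substituting in $(w'/w)\sin r=\sin r/w-m\cos r$ gives the upper bound. The lower bound says that $\sin^nr-(1+m\cos r)\int_0^r\sin^m\geq0$. This function vanishes at $0$ and has derivative $\sin^nr\,(mw-\tan\frac r2)\geq0$.
\end{proof}

\begin{lemma}\label{cylinder}
The round vertical cylinder has $\|\Phi\|=\bar a$. It is the only complete CMC hypersurface with $\nu\equiv0$ and $\|\Phi\|\leq\bar a$.
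\end{lemma}
\begin{proof}
If $\nu\equiv0$, then $\Sigma=\Sigma_0\times\RR$ and $AT=0$, so $p=-\bar a$ and $v=0$. By \eqref{blocks}, $\|\Phi\|\geq\bar a$, with equality everywhere exactly when $\Sigma_0$ is totally umbilical. Its principal curvature is then $H/m$, so admissibility makes it a geodesic sphere.
\end{proof}

To construct the torus, put $w_1(r)=\sin^{-m}r\int_{\pi/2}^r\sin^m$. This function solves the same equation as $w$ and is odd about $\pi/2$. The radial graph with $z'=Hw_1/\sqrt{1-H^2w_1^2}$ over $[\pi-r_1,r_1]$ has mean curvature $h$. It is vertical along its two boundary spheres, which lie at the same height. Its union with its mirror image is the rotational torus.

\begin{lemma}\label{torus}
For every $h>0$, the maximum of $\|\Phi\|$ on the rotational torus is $P_1=m(\cot r_0-\cot r_1)$. Moreover $r_1>r_0$ and $2\sin^mr_1>\sin^mr_0$. If $r_0>\pi/2$, then
\begin{equation}\label{P1}
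P_1\leq\frac{0.83}{\sin r_0\,|\cos r_0|}.
\end{equation}
\end{lemma}
\begin{proof}
Regard $u_1=w_1'$ and $u_0=w'$ as functions of the common value $y\geq0$ of $w_1$ and $w$. At a point of the torus with $|T|=Hy$, we have $\|\Phi\|=H|u_1-u_0|$ by \eqref{blocks}. Also $H(u_1-u_0)=P_1$ at $y=1/H$, and $u_1-u_0=m/n$ at $y=0$. We show that $u_1-u_0$ is increasing.

Differentiating $w'=1-mw\cot r$ and eliminating $r$, we find that both functions satisfy
\[
my\,\dot u=nu-n-1+\frac{1+m^2y^2}u .
\]
Hence
\[
my(\dot u_1-\dot u_0)=\frac{(u_1-u_0)\,G}{u_1u_0},\qquad G=nu_1u_0-1-m^2y^2 .
\]
Write $u_1=1+\alpha$ and $nu_0=1+\beta$, where $\alpha,\beta>0$ for $y>0$. Near zero, $\alpha=my^2+O(y^4)$ and $\beta=\frac{mn^2}{n+2}y^2+O(y^4)$. Thus $G=\frac{4m}{n+2}y^2+O(y^4)$. At a first positive zero of $G$ we would have $u_1-u_0>m/n$, that is, $n\alpha>\beta$. At that point,
\begin{align*}
my\,\dot G&=(n+1+n\alpha+\beta)(n\alpha+\beta)-2m(\alpha+\beta+\alpha\beta)\\
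&\geq(n^2-n+2)\alpha-(n-3)\beta>0,
\end{align*}
which is impossible. So $G>0$. This proves the first assertion, and also $r_1>r_0$.

By \eqref{radii},
\[
\sin^mr_0\,\big(1+Hw(\pi-r_0)\big)=2HI=2\sin^mr_1\,\big(1+Hw(\pi-r_1)\big).
\]
As $w$ is increasing, $2\sin^mr_1>\sin^mr_0$. If $r_0>\pi/2$, then $d|\cot r|/d(\csc r)=1/|\cos r|$ gives
\[
P_1\leq\frac{m(\csc r_1-\csc r_0)}{|\cos r_0|}\leq\frac{m(2^{1/m}-1)}{\sin r_0\,|\cos r_0|}.
\]
The last numerator is at most $2(\sqrt2-1)<0.83$.
\end{proof}

\section{Reflection over star-shaped domains}\label{reflection}
A domain $\Omega\subset\SSS^n$ is \emph{star-shaped about $o$} if, in polar coordinates centered at $o$, it is $\{r<R(\theta)\}$ for a smooth function $R:\SSS^{m}\to(0,\pi)$. Alexandrov reflection on the sphere is usually applied when the domain, or its boundary, lies in a hemisphere \cite{KP,BS}. Star-shapedness provides another starting position.

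\begin{lemma}\label{alexandrov}
Let $\Sigma=\{(x,z):x\in\bar\Omega,\ |z|=u(x)\}$ be a closed embedded CMC hypersurface of $\SSS^n\times\RR$. Assume that $u$ is continuous on $\bar\Omega$, smooth and positive in $\Omega$, and zero on $\partial\Omega$. If $\Omega$ is star-shaped, then $\Sigma$ is the rotational sphere.
\end{lemma}
\begin{proof}
Let $\mathcal W$ be the compact region bounded by $\Sigma$. For $e\in\SSS^n$, let $R_e$ be the reflection in $e^\perp\times\RR$. Consider the closed set
\[
\mathcal G=\big\{e\in\SSS^n:\ R_e(\mathcal W\cap\{\ip xe\leq0\})\subset\mathcal W\big\}.
\]
The center $o$ belongs to $\mathcal G$. Indeed, $R_o$ maps $\Omega^-=\Omega\cap\{\ip xo<0\}$ into $\Omega$, and $u\leq u\circ R_o$ on $\partial\Omega^-$. Both functions solve the same mean curvature equation, so the inequality holds in $\Omega^-$ by comparison.

Let $e\in\mathcal G$ and suppose that $R_e\Sigma\neq\Sigma$. By the interior tangency principle and analyticity, $R_e(\Sigma\cap\{\ip xe<0\})$ lies in the interior of $\mathcal W$. By the boundary tangency principle, the inner normal satisfies $\ip Ne>0$ along $\Sigma\cap\{\ip xe=0\}$. Since $\Sigma$ is compact, these two conditions together persist under small changes of $e$. Thus $e$ is an interior point of $\mathcal G$.

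Put $\mathbf b=\int_\Omega x$. Then $\ip{\mathbf b}o=\frac1n\int\sin^nR\,d\theta>0$, and $R_e\Sigma=\Sigma$ implies $e\perp\mathbf b$. So $\mathcal G$ meets the hemisphere $\{\ip{\mathbf b}e>0\}$ in a nonempty, open and closed subset. Hence it contains the closure of that hemisphere. For $e\perp\mathbf b$, both $e$ and $-e$ lie in $\mathcal G$, and therefore $R_e\Sigma=\Sigma$. It follows that $\Omega$ is a ball and $u$ is radial. A radial solution that is regular at the center is the profile of the rotational sphere.
\end{proof}

\section{The cylinder threshold}\label{cyl-section}
In this section $\Sigma$ is complete and $\|\Phi\|\leq\bar a$. We first reduce Theorem \ref{main-cyl} to a convexity estimate. Sweeping by convex level sets is a standard device in the strictly convex case; see \cite{dL}.

\begin{proposition}\label{convex}
If $A\geq\eta\nu^2\Id$ for some $\eta>0$, then $\Sigma$ is the rotational sphere or the round vertical cylinder.
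\end{proposition}
\begin{proof}
By Lemma \ref{cylinder} and a reflection in a slice, we may assume that $\nu>0$ somewhere. Along the complete flow of $T$,
\begin{equation}\label{flow}
\dot z=1-\nu^2,\qquad \dot\nu=-\ip{AT}T\leq-\eta\nu^2(1-\nu^2).
\end{equation}
On a trajectory that enters $\{\nu<0\}$, the speed $|T|$ decays exponentially. The trajectory therefore converges to a point with $\nu=-1$, which is a nondegenerate maximum of $z$ because $\nabla^2z=\nu A$. On a nonconstant trajectory that stays in $\{\nu\geq0\}$, we have $z\to\infty$. Flowing backward from $\{\nu>0\}$, we find in the same way a nondegenerate minimum $x_0$, say at height $0$.

Consider the trajectories issuing from $x_0$. Their limiting height is lower semicontinuous on a small level sphere around $x_0$, so it has a minimum $t_*\in(0,\infty]$. For $0<t<t_*$, their points at height $t$ form a compact component $\Sigma_t$ of the level set, diffeomorphic to $\SSS^m$.

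Suppose that $t_*=\infty$. The union of $x_0$ and the $\Sigma_t$ is open and closed, so it is all of $\Sigma$, and $\nu\geq0$. Since $L\nu=0$, we have $\nu>0$. By \eqref{flow}, $\nu\leq1/(\eta z)$. Take $x_j$ with $z(x_j)\to\infty$. A limit along $x_j$ is the round vertical cylinder, by Lemma \ref{cylinder}. By Harnack's inequality, $\nu/\nu(x_j)$ subconverges to a positive solution of $Lf=0$ on it. The average of $f$ over the horizontal spheres is a positive solution on $\RR$ of $f''+(H^2/m+cm)f=0$. This is impossible, since $H^2/m+cm>0$.

Thus $t_*<\infty$, and some trajectory converges to a maximum at height $t_*$. For $t$ near $t_*$, $\Sigma_t$ is the small level sphere around that maximum. Hence $\Sigma$ consists of the two extrema and the $\Sigma_t$. Each $\Sigma_t$ has positive semidefinite second fundamental form in its slice, so it is embedded and bounds a convex body. Therefore $\Sigma$ is closed and embedded. For $c=-1$ we conclude by \cite{HH}.

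For $c=1$, the normal points up at the minimum and down at the maximum, so $\Sigma$ bounds a compact region. Alexandrov reflection in the slices shows that $\Sigma$ is a symmetric bigraph over a domain bounded by one of the $\Sigma_t$. Both sides of a convex hypersurface of $\SSS^n$ are star-shaped, so Lemma \ref{alexandrov} applies.
\end{proof}

\subsection*{A maximum principle in the spherical product}
Assume now that $c=1$ and $nh^2\geq400$. Then $r_0<\pi/2$, so $k\leq\kappa\leq\kappa_0<1/h$, $s\kappa\leq k$ and $b\geq\bar b$. For a unit tangent vector $e$, put
\[
\tau=\ip Te,\qquad \sigma=s-\tau^2,\qquad \omega=1-\tau^2=\nu^2+\sigma .
\]
The pinching has two consequences:
\begin{gather}
\ip{Ae}e\geq\bar b+k\tau^2-\bar a=-k\omega,\label{pinch1}\\
W:=|A|^2-H^2/m\leq2k\bar a\nu^2+2\kappa\ip{AT}T.\label{pinch2}
\end{gather}
To obtain \eqref{pinch2}, expand $|A-A_0|^2\leq\frac nm\bar a^2$ using \eqref{ab}. This gives
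\[
W\leq2h(k-s\kappa)+\frac mn(k^2-s^2\kappa^2)+2\kappa\ip{AT}T .
\]
Then use $\kappa\geq k$ and $1-s^2\leq2\nu^2$.

We consider the tensors
\begin{equation}\label{Mdef}
M=A+t(s\Id-T\otimes T)+\beta\nu^2\Id,\qquad 0\leq t\leq k,\quad\beta\leq t,
\end{equation}
where $t$ and $\beta$ are constants.

\begin{lemma}\label{simons}
Let $e$ be a unit eigenvector of $M$ with eigenvalue $\beta\nu^2-\mu\leq0$. Choose a unit vector $f\perp e$ with $T=\tau e+\sqrt\sigma f$, and put
\[
y=\ip{Af}f+t\tau^2,\qquad Y=n\nu^2+(m-Ht)\sigma .
\]
Then
\begin{equation}\label{mu}
\beta\nu^2\leq\mu\leq k\nu^2+(k-t)\sigma,\qquad W\leq2k\bar a\nu^2+2\kappa(\sigma y-\mu\tau^2),
\end{equation}
and
\begin{equation}\label{LM}
\begin{aligned}
\ip{(LM)e}e\leq{}&(2\nu^2+\sigma)(t|A|^2-H)-\beta\nu^2\big(|A|^2+ms+2Y-H\beta\nu^2\big)\\
&+2\sigma y\big(1+t^2\tau^2-(t-\beta)y\big)\\
&-ts\sigma(m-Ht)+2\tau^2(t^2\sigma\mu+\beta\mu^2).
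\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
From $Ae=-(\mu+ts)e+t\tau T$ we get
\begin{gather*}
\ip{Ae}e=-\mu-t\sigma,\qquad \ip{AT}e=-\mu\tau,\qquad \ip{AT}f=\sqrt\sigma\,y,\\
\ip{AT}T=\sigma y-\mu\tau^2,\qquad |AT|^2\geq\mu^2\tau^2+\sigma y^2,\\
|Ae|^2=\mu^2+2\mu t\sigma+t^2s\sigma,\qquad \ip{A^2T}e=\tau\big(\mu^2+t\sigma(\mu+y)\big).
\end{gather*}
So \eqref{mu} follows from \eqref{pinch1} and \eqref{pinch2}.

We next recall the Simons formula (compare \cite{FR}). By \eqref{structure} and the Ricci identity,
\[
\Delta A_{ij}=m\nabla_i(\nu T_j)+\nabla_j(\nu T_i)-\diver(\nu T)\delta_{ij}+C_{ij}.
\]
Here $\nabla_i(\nu T_j)=\nu^2A_{ij}-(AT)_iT_j$, and the Gauss equation gives the curvature term
\begin{align*}
C={}&HA^2+(n-s-|A|^2)A-AT\otimes T-m\,T\otimes AT\\
&+H\,T\otimes T+(\ip{AT}T-H)\Id .
\end{align*}
Adding these terms, and using $\Delta T=-A^2T+m\nu^2T$ and $L\nu=0$, we obtain
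\begin{align*}
LA={}&HA^2+2(n-s)A-n(AT\otimes T+T\otimes AT)+H\,T\otimes T\\
&+\big(2\ip{AT}T-H(1+\nu^2)\big)\Id,\\
L(T\otimes T)={}&2\nu^2A^2-A^2T\otimes T-T\otimes A^2T+(2m\nu^2+Q)\,T\otimes T,\\
L\nu^2={}&2|AT|^2-Q\nu^2,\qquad Ls=(1+\nu^2)Q-2|AT|^2 .
\end{align*}
Evaluating on $e$, with $\mathcal R=s\Id-T\otimes T$, gives
\begin{align*}
\ip{(LA)e}e={}&H\mu^2-2\mu Y+t\sigma\big(Hts-2(n-s)\big)+2\sigma y-H(2\nu^2+\sigma),\\
\ip{(L\mathcal R)e}e={}&(2\nu^2+\sigma)|A|^2+m\sigma(2-s)-2|AT|^2\\
&+2\tau^2\big(\mu^2+t\sigma(\mu+y)\big)-2\nu^2|Ae|^2 .
\end{align*}
In $LM$ the coefficient of $|AT|^2$ is $-2(t-\beta)\leq0$, so we may insert its lower bound. We use
\[
Hts-2(n-s)+m(2-s)=-s(m-Ht)-2\nu^2
\]
and discard $-2t\nu^2(\sigma+|Ae|^2)$. Finally, $H\mu\leq Y$ by \eqref{mu} and $Hk\leq m$. Hence $H\mu^2-2\mu Y$ does not decrease when $\mu$ is replaced by $\beta\nu^2$. This gives \eqref{LM}.
\end{proof}

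Put $t_1=m/H$, so that $\kappa_0<t_1$. For $0\leq t\leq k$, let $M_t$ be the tensor \eqref{Mdef} with
\[
\beta=\beta_t=\begin{cases}t-t_1,&n\leq16,\\[2pt] \dfrac t{20}-\dfrac{k-t}{kH},&n\geq17.\end{cases}
\]

\begin{lemma}\label{sign}
There is $c_0=c_0(n,h)>0$ such that $\ip{(LM_t)e}e\leq-c_0\omega$ whenever $0\leq t\leq k$ and $e$ is a unit eigenvector of $M_t$ with nonpositive eigenvalue.
\end{lemma}
\begin{proof}
\emph{Case $n\leq16$.} Here $h\geq5$, $t_1\leq1/5$ and $H>34$. Write $t=(1-\epsilon)t_1$, so that $\beta=-\epsilon t_1$, and write $y=1/t_1+\zeta$. Let $\zeta_\pm$ be the positive and negative parts of $\zeta$. Since $t\leq\kappa_0$,
\begin{equation}\label{epsH}
\epsilon H\geq\frac{20\sqrt n\,(n-2)}{(n-1)(n+2)}>3.4\qquad(3\leq n\leq16).
\end{equation}
We have $k\bar a\leq\frac n{n+2}+k^2<0.93$ and $-\kappa\mu\tau^2\leq t_1^2\nu^2\leq0.04\nu^2$. Thus \eqref{mu} yields
\begin{equation}\label{W1}
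W\leq2\nu^2+2\kappa\sigma y\leq2(\omega+t_1\sigma\zeta_+).
\end{equation}
Let $Z=A-t_1^{-1}(\Id-e\otimes e)$. Then $\zeta\geq\ip{Zf}f\geq-|Z|$, and
\[
|Z|^2=W+2\ip{Ae}e/t_1\leq W+2\epsilon\omega-2\sigma .
\]
If $\zeta\leq0$, the right side is at most $2\nu^2+2\epsilon$ by \eqref{W1}. Hence $\zeta_-\leq\sqrt2(|\nu|+\sqrt\epsilon)$. Now $\sigma\leq\omega(1-\nu^2)$ and $|\nu|(1-\nu^2)<0.385$. Also $\sqrt\epsilon\leq\epsilon H/\sqrt{3.4\cdot34}$ by \eqref{epsH}. It follows that
\begin{equation}\label{zeta}
2\sigma\zeta_-\leq(1.09+0.27\,\epsilon H)\,\omega .
\end{equation}

The first line of the right side of \eqref{LM} equals
\[
-\epsilon H\omega+(t\omega+t_1\nu^2)W+\epsilon t_1\nu^2(ms+2Y+m\epsilon\nu^2).
\]
Its last term is at most $3n\epsilon t_1\omega\leq0.12\,\epsilon H\omega$. Its middle term is at most $2t_1(\omega+\nu^2)(\omega+t_1\sigma\zeta_+)$. The second line is at most $-2\sigma\zeta+2t_1\tau^2(\omega+t_1\sigma\zeta_+)$. The third is at most $t_1^3\omega/2$, because $\tau^2\sigma\leq1/4$. Since $\omega+\nu^2+\tau^2\leq2$ and $4t_1^2<2$, the sum gives
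\begin{align*}
\ip{(LM_t)e}e&\leq\big(-0.88\,\epsilon H+4t_1+t_1^3/2\big)\omega+2\sigma\zeta_-\\
&\leq(1.9-0.61\,\epsilon H)\,\omega\leq-0.1\,\omega,
\end{align*}
by \eqref{zeta} and \eqref{epsH}.

\emph{Case $n\geq17$.} Put $K=1+k^2$ and $d=m-Hk$. From $k^2\leq h^{-2}\leq n/400$ and Lemma \ref{kappa},
\begin{equation}\label{numbers}
\kappa_0\leq1.003\,k,\qquad Hk\geq0.9\,m,\qquad d\geq0.7K,\qquad m/20\geq18.8\,k^2 .
\end{equation}
Also $\kappa_0\leq H/400$ and $|A|\leq|A_0|+|\Phi|\leq\sqrt n\,h+k+2\bar a\leq H$. Since $k\bar a\leq K$ and $\mu\geq-\nu^2/H$, \eqref{mu} gives
\begin{equation}\label{W2}
W\leq2.1K\nu^2+2\kappa\sigma y,\qquad |\mu|\leq k\nu^2+(k-t)\sigma\leq k .
\end{equation}
As $\beta\leq t/20$, we have
\[
2\tau^2(t^2\sigma\mu+\beta\mu^2)\leq2\tau^2(\sigma+\tfrac1{20})\,tk|\mu|\leq tk^2\nu^2+3ts\sigma k(k-t).
\]
Because $3k\leq H$, the third line of \eqref{LM} is at most $tk^2\nu^2-ts\sigma d$. Hence $\ip{(LM_t)e}e\leq F(t)$, where
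\begin{align*}
F(t)={}&(2\nu^2+\sigma)(t|A|^2-H)-\beta_t\nu^2\big(|A|^2+ms+2Y-H\beta_t\nu^2\big)\\
&+2\sigma y\big(1-(t-\beta_t)y\big)+2tk\tau^2\sigma y_++tk^2\nu^2-ts\sigma d .
\end{align*}
Freeze $\nu,\sigma,\tau,y$ and $|A|$, and let $t$ vary, also inside $Y$. Since $\beta_t$ is affine and increasing while $Y$ is affine and nonincreasing, $F$ is convex. So it suffices to bound $F(0)$ and $F(k)$.

At $t=0$ we have $2y(1-y/H)\leq H/2$. Therefore
\[
F(0)\leq-H(2\nu^2+\sigma)+\frac{\nu^2}H(|A|^2+3n)+\frac H2\sigma\leq-\frac H2\,\omega .
\]
At $t=k$ we write $k|A|^2-H=kW-Hd/m$ and apply \eqref{W2}. Since $2\nu^2+\sigma+\tau^2=1+\nu^2$, the terms containing $y$ add up to at most
\begin{align*}
2\sigma\Big(\big(1+k\kappa_0(1+\nu^2)\big)y_+-0.95\,ky^2\Big)&\leq\frac{0.53\,\sigma}k\,(K+k^2\nu^2)^2\\
&\leq0.53\,\frac{K^2\sigma}k+1.6\,kK\nu^2 .
\end{align*}
By \eqref{numbers}, the terms containing $d$ satisfy
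\[
-\sigma d\Big(\frac Hm+ks\Big)-\frac{2Hd}m\nu^2\leq-0.63\,\frac{K^2\sigma}k+\Big(0.7\,kK-1.26\,\frac Kk\Big)\nu^2 .
\]
The remaining terms add up to at most $(4.2\,kK+k^3-mk/20)\nu^2$. Altogether,
\[
F(k)\leq-0.1\,\frac{K^2\sigma}k+k\nu^2\Big(6.24-11.3\,k^2-\frac{1.26}{k^2}\Big)\leq-0.1\,\frac{K^2\sigma}k-k\nu^2 .
\]
The last step is the arithmetic--geometric mean inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cyl}]
For $c=-1$, \eqref{ab} and \eqref{ode} give $a\leq b$ and $a'\leq\frac mn\kappa_0<0$. Hence $A\geq(a-\bar a)\Id\geq\frac mn|\kappa_0|\nu^2\Id$, and Proposition \ref{convex} applies.

Let $c=1$. We first show that $M_k\geq0$. By \eqref{pinch1}, $M_k\geq-(k-\beta_k)\nu^2\Id$. Let $\Lambda\geq0$ be the least number with $M_k+\Lambda|\nu|\Id\geq0$, and suppose that $\Lambda>0$. Choose points at which the least eigenvalue of $M_k/|\nu|$ tends to $-\Lambda$. The lower bound for $M_k$ keeps $|\nu|$ away from zero at these points. In a limit along them, $M_k+\Lambda|\nu|\Id$ is nonnegative and has a unit null vector $e$ at a point where $\nu\neq0$. Extend $e$ by radial parallel transport. The second derivative test and $L\nu=0$ give $\ip{(LM_k)e}e\geq0$, contrary to Lemma \ref{sign}.

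Now suppose that $M_{t'}\geq0$, and let $t\in[0,k]$. Below, $C$ denotes constants depending only on $n$ and $h$. For every unit vector $e$,
\[
|\ip{(M_t-M_{t'})e}e|\leq C|t-t'|\,\omega .
\]
Assume that the infimum of the least eigenvalue of $M_t$ is $-\chi<0$. After passing to a limit, it is attained at an eigenvector $e$. Then $0<\chi\leq C|t-t'|\omega$, and
\[
0\leq\ip{(\Delta M_t)e}e=\ip{(LM_t)e}e+Q\chi\leq(-c_0+C|t-t'|)\,\omega .
\]
This is impossible if $|t-t'|<c_0/C$. After finitely many steps we reach $M_0\geq0$, that is, $A\geq|\beta_0|\nu^2\Id$. Proposition \ref{convex} completes the proof.
\end{proof}

\begin{remark}\label{closed}
For closed hypersurfaces of $\HHH^n\times\RR$ one can go beyond $\Xc$: the condition $|B|<\lambda h^2$ suffices for every admissible $h$. Indeed $b\geq h$, so $A$ is positive definite on $T^\perp$. All critical points of $z$ are then nondegenerate extrema, so there are exactly two. The level sets between them are convex spheres. Thus $\Sigma$ is embedded and \cite{HH} applies.
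\end{remark}

\section{The contour and the gap for every mean curvature}\label{contour-section}
From now on $c=1$, $\Sigma$ is complete, and $\|\Phi\|\leq P<\bar a$. Let $\Gamma=\{\nu=0\}$ and let $\Pi:\Sigma\to\SSS^n$ be the projection. We call $\gamma=\Pi|_\Gamma$ the \emph{contour}.

For small $\nu_0>0$, the derivative $T\nu\leq-s(a-P)$ is negative and bounded away from zero on $\{|\nu|\leq\nu_0\}$. So $\Gamma$ is a smooth hypersurface uniformly transverse to $T$, and the flow of $T$ gives
\begin{equation}\label{collar}
\{|\nu|\leq\nu_0\}\cong\Gamma\times[-\nu_0,\nu_0].
\end{equation}
Along $\Gamma$ the kernel of $d\Pi$ is spanned by $T$. Hence $\gamma$ is an immersion with unit normal $N$, and it induces a complete metric on each component of $\Gamma$. Let $S$ be its shape operator and $S_1,\dots,S_m$ its principal curvatures.

\begin{lemma}\label{shape}
We have
\[
|S_i-\bar b|\leq P,\qquad |\tr S-m\bar b|\leq P,\qquad |S-\bar b\Id|\leq3P .
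\]
Where $\tr S=m\bar b-P$, the tangent space of $\Gamma$ is horizontal.
\end{lemma}
\begin{proof}
The tangent space of $\Gamma$ is $(AT)^\perp$, and $\ip{AT}T=\bar a+p>0$. Therefore, for $X\perp T$,
\[
\ip{SX}X=\min_{t\in\RR}\ip{A(X+tT)}{X+tT}=\ip{AX}X-\frac{\ip vX^2}{\bar a+p}.
\]
The first bound follows from $A_0-P\Id\leq A\leq A_0+P\Id$. By \eqref{blocks}, $|v|^2\leq\frac34(P^2-p^2)$, so $|v|^2/(\bar a+p)\leq\frac34(P-p)$. This gives the third bound. It also gives
\[
-P\leq m\bar b-\tr S=p+\frac{|v|^2}{\bar a+p}\leq P .
\]
Equality on the right forces $p=P$ and $v=0$, and then $(AT)^\perp=T^\perp$.
\end{proof}

Call a component of $\Gamma$ \emph{radial} if it is compact and there is $o\in\SSS^n$ with $\ip No>0$ along it. In that case $\gamma$ avoids $\pm o$ and is transverse to the meridians through $o$. Its radial projection is a covering of $\SSS^m$, hence a diffeomorphism. So $\gamma$ embeds the component as the boundary of a domain $E$ that is star-shaped about $o$, with inner normal $N$. We call $D=\SSS^n\setminus\bar E$ the \emph{hole} of the component.

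Put $\gamma_t=\cos t\,\gamma+\sin t\,N$. The differential of this map has eigenvalues $\cos t-S_i\sin t$. Where it is an immersion, its normal is $\gamma_{t+\pi/2}$ and its principal curvatures are $\cot(\operatorname{arccot}S_i-t)$. The next lemma passes to a convex parallel hypersurface, as in Z\"uhlke \cite{Z}.

\begin{lemma}\label{radial}
If $P<\csc r_0$, then every component of $\Gamma$ is radial. The point $o$ can be chosen so that $\ip{\gamma_t}o>0$ for $r_0/2\leq t\leq r_0/2+\pi/2$.
\end{lemma}
\begin{proof}
By Lemma \ref{shape}, the numbers $\operatorname{arccot}S_i\in(0,\pi)$ lie in a compact subinterval of $(r_0/2,\,r_0/2+\pi/2)$. So on each component $\gamma_{r_0/2}$ is a complete immersion with positive principal curvatures. It is compact by Myers' theorem, and by \cite{dCW} it bounds a convex body in an open hemisphere. The center of the smallest ball containing this body belongs to the body. Let $o$ be an interior point close to that center. Then $\ip{\gamma_t}o>0$ for $t=r_0/2$ and for $t=r_0/2+\pi/2$. The same holds for all intermediate $t$, including $t=\pi/2$.
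\end{proof}

\begin{proposition}\label{graph}
Suppose that every component of $\Gamma$ is radial, and let $U$ be a component of $\{\nu\neq0\}$. Then $\partial U$ has a finite number $j\geq1$ of components, and their holes $D_1,\dots,D_j$ have disjoint closures. Moreover, $U$ is a graph over $\Omega=\SSS^n\setminus\bigcup\bar D_i$, and
\begin{equation}\label{flux}
H|\Omega|=|\partial\Omega| .
\end{equation}
If $j=1$ for every $U$, then $\Sigma$ is the rotational sphere.
\end{proposition}
\begin{proof}
The map $\Pi$ has a fold along $\Gamma$. Since $\ip{AT}T>0$, both sides of the fold are mapped to the side toward which $N$ points. Attach the closed hole to each boundary component of $\bar U$. We obtain a connected manifold $\hat U$ without boundary and a local homeomorphism $\hat U\to\SSS^n$. Give $\hat U$ the pullback metric.

This metric is complete. Indeed, $|d\Pi(X)|\geq|\nu||X|$ and $|\nabla\nu|$ is bounded. So $\nu^2$, extended by zero on the holes, is Lipschitz on $\hat U$, and it has a limit along any path of finite length. If the limit is positive, the tail of the path has finite length in $\Sigma$ and converges. If the limit is zero, the tail stays in one component of $\{\nu^2\leq\nu_0^2\}\subset\hat U$, which is compact by \eqref{collar}. Thus $\hat U\to\SSS^n$ is a covering, hence a homeomorphism.

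Let $V$ be minus the horizontal part of $N$, regarded as a field on $\bar\Omega$. It is continuous and satisfies $\diver V=H$ in $\Omega$. On $\partial\Omega$ it is the outer unit normal. This gives \eqref{flux} and $j\geq1$.

If $j=1$ for every $U$, then $\Sigma$ consists of two graphs $u_+$ and $u_-$, with $\nu>0$ and $\nu<0$, over the same star-shaped domain. They agree on its boundary. We use the uniqueness argument for graphs with vertical boundary \cite{Gi}. The two fields are $V_\pm=\pm\nabla u_\pm/\sqrt{1+|\nabla u_\pm|^2}$. The continuous field $(u_++u_-)(V_+-V_-)$ vanishes on $\partial\Omega$. Its divergence is $\ip{\nabla u_++\nabla u_-}{V_+-V_-}$, which is positive unless $\nabla u_++\nabla u_-=0$. So $u_++u_-$ is constant, and we may take it to be zero. Then $u_\pm=0$ on $\partial\Omega$, and $u_+<0$ in $\Omega$ by the maximum principle. Lemma \ref{alexandrov} applies.
\end{proof}

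\begin{proof}[Proof of Theorem \ref{main-all}]
In both statements $\|\Phi\|\leq P<\csc r_0$, and $\csc r_0\leq\bar a$ by Lemma \ref{wbound}. By Lemma \ref{radial} and Proposition \ref{graph}, it suffices to prove that $j=1$.

If $\cos r_0\geq1/m$, then $\tr S\geq m\cot r_0-P>0$. A domain of $\SSS^n$ with mean convex boundary has connected boundary \cite{La}, so $j=1$.

Now let $P=\frac12\csc r_0$, and define $r'\in(r_0,\pi)$ by $\cot r'=\cot r_0-P/m$. Use the variable $x=\log\tan(r/2)$, for which $\sinh x=-\cot r$ and $\cosh x=\csc r$. Then
\[
\frac{\cosh x_0}{2m}=\int_{x_0}^{x'}\cosh x\,dx\geq\big(1-e^{-(x'-x_0)}\big)\cosh x_0 .
\]
By Lemma \ref{wbound}, $d\log w/dx\leq m$. Hence
\[
Hw(r')=\frac{w(r')}{w(r_0)}\leq\Big(1-\frac1{2m}\Big)^{-m}\leq2 .
\]
Since $\tr S\geq m\cot r'$, the Heintze--Karcher inequality \cite{HK} gives $|E_i|\leq w(r')|\partial D_i|$ for $E_i=\SSS^n\setminus\bar D_i$. If $j\geq2$, then \eqref{flux} yields the contradiction
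\[
2|\Omega|<\sum_i|E_i|\leq w(r')H|\Omega|\leq2|\Omega| .\qedhere
\]
\end{proof}

\section{The torus threshold}\label{tor-section}
For $r_0$ near $\pi/2$ the constant $P_1$ is too large for Lemma \ref{radial}. In high dimensions we use the following lemma instead. It is an approximate form of the fact that a complete hypersurface of a sphere with large relative nullity is totally geodesic \cite{Fe}. The midpoint function in its proof is in the spirit of Korevaar's concavity function \cite{Ko}.

\begin{lemma}\label{flat}
Given $\Lambda,\epsilon>0$, the following holds for all sufficiently large $m$. Let $\mathcal M^m\to\SSS^{m+1}$ be a complete, connected, two-sided immersion whose second fundamental form has Hilbert--Schmidt norm at most $\Lambda$. Then $\mathcal M$ is compact, and the image of its unit normal $\mathbf n$ has diameter at most $\epsilon$.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $\Lambda$. The Ricci curvature is at least $m-1-(\sqrt m+1)\Lambda^2$. So for large $m$, $\mathcal M$ is compact with diameter at most $2\pi$.

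Consider the cone over $\mathcal M$ in $\RR^{m+2}$. There is a small $\theta>0$ such that, near each $x\in\mathcal M$, the cone is the graph of a function $u$ over the ball of radius $10\theta$ about $x$ in its tangent hyperplane. This function is homogeneous of degree one, with $|Du|\leq1/10$ and $|D^2u|\leq C$. For $y\in\mathcal M$ on this graph with $0<|x-y|\leq\theta$, let $d(x,y)$ be the distance from $(x+y)/2$ to the graph. We have $d(x,y)\leq C|x-y|^2$. Hence
\[
K=\sup\frac{d(x,y)}{|x-y|^{3/2}}
\]
is attained at some pair $(x,y)$. We claim that $K\leq Cm^{-1/8}$.

Assume $K>0$. Near $(x+y)/2$ the distance to the graph is a smooth function, and its Hessian has Hilbert--Schmidt norm at most $C$. Consider the vectors orthogonal to $x$, $y$, $\mathbf n(x)$, $\mathbf n(y)$ and the gradient of this function at $(x+y)/2$. They form a space of dimension at least $m-3$. Some member $v$ of an orthonormal basis of this space makes three quadratic forms at most $C/\sqrt m$ in absolute value: the Hessian just mentioned, and the second fundamental forms at $x$ and $y$.

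Let $x_t$ and $y_t$ be the geodesics of $\mathcal M$ from $x$ and $y$ with initial velocity $v$. For small $t$,
\[
\sqrt{1+t^2}\,x_t=x+tv+O(t^2/\sqrt m),
\]
and likewise for $y_t$. Since the cone is invariant under dilations,
\begin{align*}
\sqrt{1+t^2}\;|x_t-y_t|&=|x-y|+O(t^2/\sqrt m),\\
\sqrt{1+t^2}\;d(x_t,y_t)&=d(x,y)+O(t^2/\sqrt m).
\end{align*}
Note that $|x-y|\geq d(x,y)$. If $\sqrt m\,d(x,y)$ exceeded a large constant, the chord would shorten, so the new pair would be allowed. The quotient would also increase, because of the factor $(1+t^2)^{1/4}$. This contradicts maximality. So $d=d(x,y)\leq C/\sqrt m$, and
\[
K=d^{1/4}\big(d/|x-y|^2\big)^{3/4}\leq Cm^{-1/8}.
\]

Now take any $x\in\mathcal M$ and a unit vector $e$ tangent to $\mathcal M$ at $x$. For $0<t\leq\theta/2$ put $g(t)=u(x+te)/t$, so that $g(t)\to0$ as $t\to0$. Apply the definition of $K$ to $x$ and the normalization of the point above $x+te$. Their midpoint is a multiple of $x+t'e+t'g(t)\mathbf n(x)$ for some $t'\in[t/3,t/2]$. Hence $|g(t)-g(t')|\leq CK\sqrt t$, and iteration gives $|g|\leq CK$.

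By homogeneity, $|u|\leq CK$ on the ball of radius $\theta/4$. Interpolating along segments with $|D^2u|\leq C$ gives $|Du|\leq C\sqrt K$ on the ball of radius $\theta/8$. By the diameter bound, the oscillation of $\mathbf n$ on $\mathcal M$ is at most $C\sqrt K$. This tends to zero as $m\to\infty$.
\end{proof}

Assume now that $r_0\geq\pi/2+\delta$ and $\|\Phi\|\leq P=P_1$. Let $\varrho=\pi-r_1<\pi/2-\delta$ be the radius of the holes of the torus. Along the contour, put
\[
\xi_i=\cos\varrho+S_i\sin\varrho=(S_i-\bar b+P/m)\sin\varrho,\qquad
\bar\xi=\frac1m\sum_i\xi_i,\qquad \Xi^2=\frac1m\sum_i\xi_i^2 .
\]

\begin{lemma}\label{conditions}
Suppose that $r_0\geq5\pi/6$, or that $n$ is large in terms of $\delta$. Then $P<\bar a$, and the following hold.
\begin{enumerate}
\item[(a)] Each component of $\Gamma$ is radial. Its point $o$ can be chosen so that $\gamma_t\neq o$ for $-\varrho\leq t\leq0$ and $\ip{\gamma_{-\varrho}}o\leq0$.
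\item[(b)] $\bar\xi\geq0$ and $\Xi\leq\cos\varrho$.
\item[(c)] $c_1:=\dfrac{I\cos^2\varrho}{(m-1)\sin^m\varrho}-\dfrac\varrho{\cos^2\varrho}-I>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Once $P<\bar a$ is known, $\bar\xi\geq0$ follows from Lemma \ref{shape}.

\emph{Case $r_0\geq5\pi/6$.} By \eqref{P1}, $P<\csc r_0\leq\bar a$. Take $o$ from Lemma \ref{radial}. For $-\varrho\leq t\leq0$, the inner product of $\gamma_{r_0/2+\pi/2}$ with $\gamma_t$ is negative, while its inner product with $o$ is positive. So $\gamma_t\neq o$. By Lemma \ref{torus}, $\sin\varrho>\sin r_0/\sqrt2\geq\sin\frac{\pi-r_0}2$. Thus $r_0/2\leq\pi-\varrho\leq r_0/2+\pi/2$, and $\ip{\gamma_{-\varrho}}o=-\ip{\gamma_{\pi-\varrho}}o<0$. This proves (a).

On $[r_0,r_1]$ we have $d\log|\cot r|/d\log\csc r=\sec^2r\leq4/3$. Hence $\cot r_0/\cot r_1\geq2^{-4/(3m)}\geq e^{-0.925/m}$. By Lemma \ref{shape} and the inequality $1-e^{-x}\leq x/(1+x/2)$,
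\begin{align*}
\Xi\leq P\sin\varrho\,\sqrt{1+3/m^2}&=\sqrt{m^2+3}\,\Big(1-\frac{\cot r_0}{\cot r_1}\Big)\cos\varrho\\
&\leq\frac{0.925\sqrt{m^2+3}}{m+0.4625}\cos\varrho\leq\cos\varrho .
\end{align*}
Since $\varrho<\pi/6$ and $I\geq\pi/(2m)$, (c) follows from $\frac{3\cdot2^m}{4(m-1)}>1+\frac{4m}9$, which holds for all $m\geq2$.

\emph{Case $\pi/2+\delta\leq r_0\leq5\pi/6$, with $n$ large.} By \eqref{P1}, $P$ is bounded in terms of $\delta$, while $\bar a=H-m\cot r_0\geq m\tan\delta$. So $P<\bar a$. Lemma \ref{shape} gives $\Xi\leq4P/\sqrt m$, which proves (b). Statement (c) holds because $\sin^m\varrho\leq\cos^m\delta$ decays exponentially.

Again by \eqref{P1}, $1+\bar bS_i\geq\csc^2r_0-P|\cot r_0|\geq0.17$. Therefore $\gamma_{r_0-\pi/2}$ is a complete immersion on each component, with normal $\gamma_{r_0}$. Its principal curvatures are $(S_i-\bar b)/(1+\bar bS_i)$, so its second fundamental form has norm at most $18P$. Apply Lemma \ref{flat} with $\epsilon<\min\{1/2,\sin\delta\}$, and let $o$ be a value of $\gamma_{r_0}$. Then $|\ip{\gamma_t}o-\cos(r_0-t)|\leq\epsilon$ for all $t$. Hence $\ip No>0$, and $\ip{\gamma_t}o<0$ for $-\varrho\leq t\leq0$. This proves (a).
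\end{proof}

The Heintze--Karcher bound used for Theorem \ref{main-all} is not enough at the constant $P_1$. We also need a lower bound for the volume of each hole. The next lemma combines the two estimates.

\begin{lemma}\label{volume}
Under the hypotheses of Lemma \ref{conditions}, each hole $D$, with $E=\SSS^n\setminus\bar D$, satisfies
\[
|E|-|D|\leq\frac2H|\partial D|-c_1\int_{\partial D}\Xi^2 .
\]
\end{lemma}
\begin{proof}
The Jacobian of $\gamma_{r-\varrho}$ is
\[
J(r)=\prod_{i=1}^m\frac{\sin r-\xi_i\sin(r-\varrho)}{\sin\varrho}.
\]
Put $J_0(r)=\sin^mr/\sin^m\varrho$.

\emph{The outer side.} Every point of $E$ is reached by a normal geodesic no later than its first focal point. This occurs at some $r\leq\pi$, since $\bar\xi\geq0$. Before it, the numbers $1-\xi_i\phi$ are nonnegative, where $\phi=\sin(r-\varrho)/\sin r$. In particular $0\leq\bar\xi\phi\leq1$. Maclaurin's inequality gives
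\[
\Big(\frac J{J_0}\Big)^{2/m}\leq(1-\bar\xi\phi)^2-\frac{(\Xi^2-\bar\xi^2)\phi^2}{m-1}\leq1-\frac{\Xi^2\phi^2}{m-1}.
\]
Thus $J\leq J_0$. For $r\geq\pi/2$ we have $\phi\geq\cos\varrho$, and so $J\leq\big(1-\frac{\Xi^2\cos^2\varrho}{m-1}\big)J_0$. Both upper bounds are nonnegative up to $r=\pi$. Therefore
\begin{equation}\label{outer}
|E|\leq\int_{\partial D}\Big(\int_\varrho^\pi J_0\,dr-\frac{I\cos^2\varrho}{(m-1)\sin^m\varrho}\,\Xi^2\Big).
\end{equation}

\emph{The inner side.} Let $\rho$ be the distance from $-o$. The field $w(\rho)\nabla\rho$ has divergence one on $\SSS^n\setminus\{o\}$, so its flux out of $D$ is $|D|$. Its norm is at most $I$ on $\{\ip xo\leq0\}$. By Lemma \ref{conditions}(a), we may apply Stokes' theorem to the homotopy $\gamma_t$, $-\varrho\leq t\leq0$. This gives
\[
|D|\geq\int_{\partial D}\Big(\int_0^\varrho J\,dr-I\,|J(0)|\Big).
\]
Here $J$ is the signed Jacobian, and the homotopy need not be injective.

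The $i$-th elementary symmetric function of the $\xi$'s has absolute value at most $\binom mi\Xi^i$. In particular $|J(0)|\leq\Xi^m\leq\Xi^2$. For $0\leq r\leq\varrho$ write $J=\prod(\alpha+\beta\xi_i)$, where $\alpha=\sin r/\sin\varrho$ and $\beta=\sin(\varrho-r)/\sin\varrho$. The term linear in $\xi$ is nonnegative, and $\alpha+\beta\cos\varrho=\cos(\varrho-r)\leq1$. Using $\Xi\leq\cos\varrho$, we obtain
\[
J\geq J_0-\sum_{i\geq2}\binom mi\alpha^{m-i}\beta^i\,\Xi^i\geq J_0-\frac{\Xi^2}{\cos^2\varrho}.
\]
Hence
\begin{equation}\label{inner}
|D|\geq\int_{\partial D}\Big(\int_0^\varrho J_0\,dr-\Big(\frac\varrho{\cos^2\varrho}+I\Big)\Xi^2\Big).
\end{equation}
Subtract \eqref{inner} from \eqref{outer}. The result follows because, by \eqref{radii},
\[
\int_\varrho^\pi J_0\,dr-\int_0^\varrho J_0\,dr=\int_\varrho^{\pi-\varrho}J_0\,dr=\frac2H .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-tor}]
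By Lemma \ref{conditions}, Proposition \ref{graph} applies. Let $U$ be a component of $\{\nu\neq0\}$, with $j$ holes. Summing Lemma \ref{volume} over the holes and using \eqref{flux}, we find
\[
(j-2)|\SSS^n|+2|\Omega|=\sum_{i=1}^j\big(|E_i|-|D_i|\big)\leq2|\Omega|-c_1\int_{\partial\Omega}\Xi^2 .
\]
So either $j=1$, or $j=2$ and $\Xi\equiv0$ on $\partial\Omega$. If $j=1$ for every $U$, then $\Sigma$ is the rotational sphere.

Otherwise, some component of $\Gamma$ has $S=\cot r_1\Id$, and hence $\tr S=m\bar b-P$. By Lemma \ref{shape} this component lies in a slice, where it is a geodesic sphere of radius $r_1$. Along it, $\Sigma$ and a rotational torus have the same unit normal and the same mean curvature. Both are real analytic, so they agree nearby by uniqueness for the Cauchy problem. By analytic continuation \cite[Section 4]{ABR}, the whole image of $\Sigma$ lies in the torus. Since $\Sigma$ is complete, it covers the torus.
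\end{proof}

\end{document}
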